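\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}

\begin{document}

\title{Integers without divisors\\ from a varying arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a$ and $m$ be coprime integers which may vary with $x$. We obtain
an asymptotic formula for the number of $n\le x$ having no divisor
$d>1$ congruent to $a$ modulo $m$. It holds outside a range in which
this number is at most $(x/\log x)\exp((\log\log x)^{1/2+o(1)})$. We
also determine the range of uniformity of the formula of Banks,
Friedlander and Luca.
\end{abstract}

\section{Introduction}

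Given integers $a$ and $m\ge3$, let $\cN(m,a)$ be the set of positive
integers having no divisor $d>1$ with $d\equiv a\pmod m$, and let
$\cN(x;m,a)$ count its members up to $x$. For a fixed prime $q$ and
$1<a<q$, Banks, Friedlander and Luca~\cite{BFL} proved that
\begin{equation}\label{eq:BFL}
\cN(x;q,a)\sim C\,\frac{x(\log\log x)^{P-2}}{(\log x)^{1-1/P}},
\end{equation}
where $C>0$ and the prime power $P$ depend on $a$ and $q$. They raised
the problems of allowing a composite modulus and of obtaining
uniformity in the modulus. Narkiewicz and Radziejewski~\cite{NR} later
found an asymptotic formula for every fixed modulus. Here the modulus
is arbitrary and may grow with $x$.

If $g=\gcd(a,m)>1$, then every non-multiple of $g$ is counted, and the
multiples lead to the class $a/g$ modulo $m/g$. We therefore suppose
that $\gcd(a,m)=1$ and $2\le a\le m+1$. Only $O(x(\log x)/m)$ integers
$n\le x$ have a divisor among $a+m,a+2m,\ldots$, so
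$\cN(x;m,a)\sim(1-1/a)x$ when $m>(\log x)^{3/2}$. Thus we assume
throughout that
$$
3\le m\le(\log x)^{3/2}.
$$

Some definitions are needed to state the results. Let $G=(\Z/m\Z)^*$,
and let $P$ be the least order of a character $\chi$ of $G$ with
$\chi(a)\ne1$. Equivalently, $P$ is the least index of a subgroup not
containing $a$. We put $P=\infty$ if $a\equiv1\pmod m$. Otherwise $P$
is a prime power, and for prime $m$ it is the one in~\eqref{eq:BFL}.
Write
$$
L=\log\log x,\qquad K=\frac{\log\varphi(m)}{\log2},\qquad
\kappa=\min\{K,L\},\qquad \Lambda=\kappa\log\frac{eL}{\kappa}.
$$
For a subgroup $H$ of index $d$ and an integer $n\ge0$, put
\begin{gather*}
c(H)=\frac m{\varphi(m)}\,\frac{e^{-\gamma/d}}{\Gamma(1/d)}
\lim_{y\to\infty}(\log y)^{-1/d}\prod_{p\le y,\ p\in H}
\Big(1-\frac1p\Big)^{-1},\\
\ell_n(t)=\sum_{k=0}^n\binom nk\frac{t^k}{k!}.
\end{gather*}
The limit exists and is positive by Mertens' theorem for progressions.
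There are two main terms. The first is
$$
M=\sum_{\{\chi,\overline\chi\}}c(\ker\chi)\,
\ell_{b-1}(L/d)\,\ell_{d-b-1}(L/d)\,\frac x{(\log x)^{1-1/d}}.
$$
Here $\chi$ runs, up to conjugation, over the characters of order
$d<2P$ with $\chi(a)\ne1$, and $\chi(a)=e^{2\pi ib/d}$ with $0<b<d$.
The second is
$$
\Pi=\sum_{n\le x,\ a\nmid n}\exp\big(-\tau_m(n)/\varphi(m)\big),
$$
where $\tau_m(n)$ is the number of divisors of $n$ coprime to $m$. We
show in Lemma~\ref{lem:few} that
$\Pi=(x/\log x)\exp(\Lambda+O((\log L)^2))$.

\begin{theorem}\label{thm:main}
Let $Q=\sqrt L\,(\log L)^7$. The following hold uniformly in $m$ and $a$.
\begin{itemize}
\item[$(i)$] If $P\le L/Q$, then $\cN(x;m,a)=(1+o(1))(M+\Pi)$.
\item[$(ii)$] If $\log m\ge Q$ and $L/P\le\Lambda/10$, then
$\cN(x;m,a)=(1+o(1))\,\Pi$.
\end{itemize}
\end{theorem}

If $\log m\ge Q$, then $\Lambda\gg Q\log L$, so one of the two parts
applies. Hence only the pairs with both $P>L/Q$ and $\log m<Q$ are left
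out.

For $a\not\equiv1\pmod m$ and $P=p^r$, keep in $M$ only the characters
of order $P$ and the leading terms of the polynomials. This gives
$$
M_0=\frac{w_P\sum_Hc(H)}{P^{P-2}(P-2)!}\,
\frac{x(\log\log x)^{P-2}}{(\log x)^{1-1/P}},
$$
where $H$ runs over the subgroups of index $P$ not containing $a$, and
$$
w_2=1,\qquad
w_P=\frac{p^{r-1}}2\sum_{j=1}^{p-1}\binom{P-2}{p^{r-1}j-1}\quad(P>2).
$$
For $m=q$ prime, $M_0$ is the right side of~\eqref{eq:BFL}.\footnote{The
constant printed in the arXiv version of~\cite{BFL} has an extra factor
$(1-1/q)^{1/P}$, and a further factor $2$ when $P=4,8,16,\ldots$. These
should be removed. They arise from the prime $p=q$ in the evaluation of
$\vartheta(q,H(a))$ and from the final count of extremal multisets.}
Define $\lambda_P\in(0,1)$ by $\lambda_P\log(e/\lambda_P)=1/P$, and put
$\theta_P=\lambda_P\log2$.

\begin{theorem}\label{thm:range}
Fix $0<\eps<1$. Let $a\not\equiv1\pmod m$, and suppose that $m$ is prime
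or that $P$ is bounded.
\begin{itemize}
\item[$(i)$] If $P=o(L^{1/3})$ and $m\le(\log x)^{(1-\eps)\theta_P}$,
then $\cN(x;m,a)\sim M_0$.
\item[$(ii)$] If $P\ge\eps L^{1/3}$ or
$m\ge(\log x)^{(1+\eps)\theta_P}$, then
$\liminf\cN(x;m,a)/M_0>1$.
\end{itemize}
\end{theorem}

The last theorem is less precise, but it includes the pairs left out of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:all}
Uniformly in $m$ and $a\not\equiv1\pmod m$, we have
$$
\log\frac{\cN(x;m,a)}{x/\log x}\asymp\frac LP+\sqrt L+\Lambda.
$$
The upper bound also holds when $a\equiv1\pmod m$.
\end{theorem}

We record two consequences.

\begin{cor}
Let $a$ be a quadratic non-residue modulo the prime $q$. Then
\eqref{eq:BFL} holds uniformly for $q\le(\log x)^{0.129}$ and fails for
$q\ge(\log x)^{0.13}$.
\end{cor}

\begin{proof}
Here $P=2$, and $\theta_2=0.1293\ldots$.
\end{proof}

\begin{cor}
With $\lambda=\kappa/L$, we have uniformly for all $m$ and $a$
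$$
\cN(x;m,a)=x(\log x)^{-1+\max\{1/P,\ \lambda\log(e/\lambda)\}+o(1)}.
$$
\end{cor}

\begin{proof}
We may pass to a subsequence. If $P$ is bounded, then
$M=x(\log x)^{-1+1/P+o(1)}$ by Lemmas~\ref{lem:subgroups}
and~\ref{lem:primes}, and we use Theorem~\ref{thm:main}$(i)$. If
$P\to\infty$ and $\Lambda\gg L$, we use Theorem~\ref{thm:main}$(ii)$. If
$P\to\infty$ and $\Lambda=o(L)$, then Theorem~\ref{thm:all} gives the
upper bound, and the primes $p\not\equiv a\pmod m$ give the lower bound.
\end{proof}

Earlier work with a growing modulus concerns the behaviour of a positive
proportion of the integers. Erd\H os~\cite{E} proved that almost all
$n\le x$ have a divisor in each reduced class when
$m\le(\log x)^{\log2-\eps}$. The transition at the exponent $\log2$ was
studied by Erd\H os and Hall~\cite{EH1} and by de la
Bret\`eche~\cite{B}. Our theorems count the exceptions for a given class
throughout the range between those results and the fixed moduli
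of~\cite{BFL,NR}.

The proofs borrow several ideas. The role of the large subgroups
avoiding $a$ was found in~\cite{BFL}. Lemma~\ref{lem:long} extends the
classification of extremal multisets given there, and is analogous to
the theorem of Savchev and Chen~\cite{SC} on zero-sum free sequences.
Lemma~\ref{lem:cont} combines the fingerprint method of Kleitman and
Winston~\cite{KW} with the growth arguments for subset sums of Erd\H os
and Heilbronn~\cite{EHe}, Erd\H os and R\'enyi~\cite{ER}, and DeVos,
Goddyn, Mohar and \v S\'amal~\cite{DGMS}. The Poisson law for random
subset sums is due to Erd\H os and Hall~\cite{EH2}. The moment
computation in Lemma~\ref{lem:poisson}, with its factor $3/4$, extends to
all finite abelian groups one made by Ma and Tang~\cite{MT} for groups
of prime order.

All asymptotic statements refer to $x\to\infty$, with the other
parameters depending on $x$ in any way allowed by the hypotheses. For a
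set $\mathcal S$ of positive integers, $\mathcal S(x)$ is the number of
its members up to $x$. As usual $\omega(n)$ and $\Omega(n)$ count prime
factors without and with multiplicity, and $\omega_m(n)$ counts the
distinct prime factors of $n$ not dividing $m$. We write $A(n)$ for the
multiset in $G$ formed by the prime factors of $n$ not dividing $m$,
taken with multiplicity. Note that
$\log m\asymp K\asymp\kappa$ and $1\le\kappa\le\Lambda$.

\section{Preliminary results}

\subsection{Combinatorial results}

In Lemmas~\ref{lem:coset}--\ref{lem:poisson}, $G$ is any finite abelian
group of order $2^K\ge2$, written additively, and $a\in G$. For a
multiset $A$ in $G$, let $\Sigma(A)$ be the set of sums of its
submultisets, including the empty one. We call $A$ \emph{admissible} if
no nonempty submultiset has sum $a$. We call it \emph{$D$-obstructed} if
$a\notin\Sigma(A)+H$ for some subgroup $H$ of index at most $D$. In the
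application, $n\in\cN(m,a)$ exactly when $A(n)$ is admissible.

\begin{lemma}\label{lem:coset}
$(i)$ If $H$ has index $d$, then each coset of $H$ which meets
$\Sigma(A)$ contains at least $4^{-d}|\Sigma(A)|$ of its elements.

$(ii)$ If $A$ is $D$-obstructed, then the subgroup $H$ in the definition
can be chosen so that fewer than $D$ terms of $A$ lie outside $H$.
\end{lemma}

\begin{proof}
Start from $I=\varnothing$, and add terms of $A$ to $I$ as long as this
enlarges $\Sigma(I)+H$. At the end $|I|<d$, and each term of
$A\setminus I$ stabilizes $\Sigma(I)+H$. This set therefore equals
$\Sigma(A)+H$.

We have $|\Sigma(A\setminus I)|\ge2^{-d}|\Sigma(A)|$. So for some
$y\in\Sigma(A\setminus I)$ the coset $y+H$ contains at least
$4^{-d}|\Sigma(A)|$ elements of $\Sigma(A\setminus I)$. As
$y+\Sigma(I)+H=\Sigma(A)+H$, these can be translated by an element of
$\Sigma(I)$ into any coset meeting $\Sigma(A)$. This proves $(i)$.

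For $(ii)$, replace $H$ by the stabilizer of $\Sigma(A)+H$. For this
subgroup, all the terms of $A\setminus I$ lie in $H$.
\end{proof}

The next lemma is our main tool. It is essential that the coefficient of
$K$ in it is $1$.

\begin{lemma}\label{lem:cont}
Let $D\ge\max\{1,\log K/\log2\}$. One can attach to each multiset $F$ a
set $B(F)\subseteq G$ with $|B(F)|\le|G|/D$ so that the following holds.
Every admissible multiset $A$ which is not $D$-obstructed contains a
multiset $F$ with $|F|\le K+50D$ such that all terms of $A\setminus F$
lie in $B(F)$.
\end{lemma}

\begin{proof}
Put $v=|G|/D$ and fix an ordering of $G$. We describe a procedure which
maintains a multiset $F\subseteq A$ and a subgroup $H$ of index at most
$D$ containing all terms of $A\setminus F$. Initially $F=\varnothing$
and $H=G$.

Let $S=\Sigma(F)\cap(a+H)$ and $U=(a+H)\setminus S$. The set $S$ is
nonempty, since $\Sigma(F)+H=\Sigma(A)+H$ contains $a$. If $U$ is empty,
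then $A=F$, because a further term $g$ would have $a-g\in\Sigma(F)$; we
stop with $B=\varnothing$. Otherwise let $X$ be the smaller of $S$ and
$U$, taking $S$ in case of a tie. Moving a term $g\in H$ into $F$
increases $|S|$ by
$$
\lambda(g)=|(S+g)\setminus S|=|X|-|X\cap(X+g)|.
$$
The function $\lambda$ is even and subadditive, and
\begin{equation}\label{eq:avg}
\sum_{g\in H}|X\cap(X+g)|=|X|^2.
\end{equation}
Define
$$
B=\begin{cases}
\{g\in H:|X\cap(X+g)|>|X|^2/v\}&\text{if }|X|\le v/4,\\
\{g\in H:\lambda(g)<v/20\}&\text{if }|X|>v/4.
\end{cases}
$$
If $A\setminus F$ has a term outside $B$, move the least such term into
$F$. If it has none and $|B|\le v$, stop. If it has none and $|B|>v$,
replace $H$ by the subgroup generated by $B$, whose index is less than
$D$. Then repeat.

We claim that a replacement makes $H$ smaller. By~\eqref{eq:avg} it can
occur only when $|X|>v/4$. Put $j=\lfloor2|X|/v\rfloor$, so that
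$3j+1\le10|X|/v$. Every element $g$ of the $(3j+1)$-fold sumset $B'$ of
$B$ has $\lambda(g)<|X|/2$. Thus $|B'|<2|X|\le|H|$ by~\eqref{eq:avg}.
The set $B$ is symmetric and contains $0$. If it generated $H$, there
would be elements of word length exactly $0,3,\ldots,3j$ with respect to
$B$. The translates of $B$ by these elements are disjoint subsets of
$B'$, so $|B'|>(j+1)v>2|X|$. This contradiction proves the claim.

The procedure therefore stops. Run on the final $F$ in place of $A$, it
makes the same choices. Hence the final $B$ depends only on $F$, and we
call it $B(F)$. We put $B(F)=\varnothing$ if $F$ never arises.

It remains to count the moves. A \emph{stage} is a period during which
$H$ is constant. The index $d$ of $H$ at least doubles from each stage
to the next. There are three kinds of move.

First suppose that $X=S$ and $\sigma=|S|/v\le1/4$. A move replaces
$1-\sigma$ by at most $(1-\sigma)^2$. So a stage beginning with
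$\sigma=\sigma_0\le1/4$ has at most $\log(1/\sigma_0)/\log2$ such moves.
In the first stage this is at most $K$. In a later stage
$|\Sigma(F)|>v/4$, so $\sigma_0\ge4^{-d-1}$ by Lemma~\ref{lem:coset}, and
there are at most $2d+2\le3d$ such moves. The total is at most $K+6D$.

Next, a move with $|X|>v/4$ increases $|S|$ by at least $v/20$. A stage
has at most $20D/d$ of these, and the total is at most $40D$.

Finally, once $X=U$ and $|U|\le v/4$, this remains so until the end, and
each move replaces $|U|/v$ by at most its square. There are at most
$\log K/\log2\le D$ such moves. Hence $|F|\le K+47D$.
\end{proof}

Now let $G$ be cyclic of order $d$, let $a\ne0$, and let $\chi$ be a
character of order $d$, with $\chi(a)=e^{2\pi ib/d}$ and $0<b<d$. A tuple
of nonzero elements $g_j$ is \emph{$\chi$-confined} if
$\chi(g_j)=e^{2\pi ic_j/d}$ with integers $c_j$ such that the positive
$c_j$ have sum less than $b$ and the negative $c_j$ have sum greater than
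$b-d$. Such a tuple is admissible, and it is also
$\overline\chi$-confined. There are $\binom nk$ tuples of $k$ positive
integers with sum at most $n$. So the exponential generating function of
the $\chi$-confined tuples is $\ell_{b-1}(t)\ell_{d-b-1}(t)$.

\begin{lemma}\label{lem:long}
Let $G$ be cyclic of order $d$, and suppose that $a\ne0$ lies in every
nontrivial subgroup. Let $N_k$ be the number of admissible $k$-tuples of
nonzero elements, and put $Z(t)=\sum_kN_kt^k/k!$. Then $Z$ has degree
$d-2$. As $t/d\to\infty$,
$$
Z(t)\sim\sum_{\{\chi,\overline\chi\}}\ell_{b-1}(t)\,\ell_{d-b-1}(t),
$$
where $\chi$ runs over the characters of order $d$, up to conjugation.
\end{lemma}

\begin{proof}
Both sides equal $1$ if $d=2$, so let $d\ge3$. Let $V$ be one of the
tuples counted by $N_k$. Since $\Sigma(V)$ contains $0$ but not $a$, its
stabilizer is trivial. By Kneser's theorem, every partition of $V$ into
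parts $V_i$ satisfies
\begin{equation}\label{eq:kneser}
\sum_i(|\Sigma(V_i)|-1)\le|\Sigma(V)|-1\le d-2.
\end{equation}
In particular $k=d-2-j$ with $j\ge0$. The confined tuples show that
$N_{d-2}\ge1$.

Suppose that $j<d/6$. Two terms $g\ne\pm h$ have four subset sums. So
by~\eqref{eq:kneser} a maximal family of disjoint pairs of this kind has
at most $j$ members. Thus, for some $g$, at least $k-2j$ terms equal
$\pm g$, and $k-2j\ge\max\{1,\lfloor d/2\rfloor-1\}$. Their subset sums
include $\lfloor d/2\rfloor$ consecutive multiples of $g$. As $a$ is a
multiple of $g$, it follows that $g$ generates $G$.

Let $\chi(g)=e^{2\pi i/d}$, and write each term of $V$ as $cg$ with
$|c|\le\lfloor d/2\rfloor$. Adding the integers $c=\pm1$ first, we see
that the subset sums of the integers $c$ form an interval. This interval
contains neither $b$ nor $b-d$, so $V$ is $\chi$-confined. Moreover, in
any confined $k$-tuple at least $k-j>k/2$ of the integers $c$ equal
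$\pm1$. Hence $V$ determines $\{\chi,\overline\chi\}$, and the two sides
have the same coefficient of $t^k/k!$.

For the other coefficients we use a theorem of~\cite{DGMS}: if
$\Sigma(V)$ has trivial stabilizer, and $\rho_i$ nonzero values occur at
least $i$ times in $V$, then $|\Sigma(V)|\ge1+\frac1{64}\sum_i\rho_i^2$.
Rank the values in $V$ by decreasing multiplicity. There are at most
$8\sqrt d$ values, and the ranks of all the terms have sum
$\sum_i\rho_i(\rho_i+1)/2\le64d$. Therefore
$N_k\le d^{8\sqrt d}2^{64d}$. The corresponding coefficient on the right
is at most $dN_k$. So on either side the terms with $j\ge d/6$ contribute
at most
$$
e^{O(d)}\frac{t^{d-2}}{(d-2)!}\sum_{j\ge d/6}(d/t)^j
=o\Big(\frac{t^{d-2}}{(d-2)!}\Big).\qedhere
$$
\end{proof}

\subsection{Algebraic results}

\begin{lemma}\label{lem:poisson}
Let $T\subseteq G$ be nonempty, and let $g_1,\ldots,g_k$ be independent
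and uniformly distributed in $G$. Let $X$ be the number of nonempty sets
$I$ with $\sum_{i\in I}g_i\in T$. Put $\mu=2^k|T|/|G|$ and
$\delta=(3/4)^k+|T|/|2G|$, where $2G=\{2g:g\in G\}$. For every integer
$s\ge6$,
$$
\mathbb P(X=0)-e^{-\mu}\ll2^{-s}\min\{1,(s/\mu)^s\}
+\delta\,2^{O(s^3)}(1+\mu)^{8s}.
$$
\end{lemma}

\begin{proof}
With $(X)_r=X(X-1)\cdots(X-r+1)$, we first show that
\begin{equation}\label{eq:mom}
\mathbb E(X)_r=\mu^r+O\big(2^{r^3}\delta(1+\mu)^r\big).
\end{equation}
The left side is a sum over the $r\times k$ matrices of zeros and ones
with distinct nonzero rows. The summand is the probability that the $r$
corresponding subset sums all lie in $T$. Let $\Gamma\subseteq\Z^r$ be
the lattice generated by the columns. A maximal independent set of
columns generates a sublattice of index at most $r!$ in $\Gamma$. Hence
$\Gamma$ is generated by at most $r+\log r!/\log2\le r^2$ columns, and
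there are at most $2^{r^3}$ possible lattices.

Fix $\Gamma\ne\Z^r$, and let $V=\Gamma\cap\{0,1\}^r$. At most $|V|^k$
matrices give this lattice. Choose a maximal set $R$ of coordinates such
that $\Gamma$ projects onto $\Z^R$, and put $u=|R|<r$. The subset sums
indexed by $R$ are independent and uniform. For $i\notin R$, the
projection of $\Gamma$ to $\Z^{R\cup\{i\}}$ is defined by a congruence
$$
v_i\equiv\sum_{j\in R}c_jv_j\pmod h,\qquad h\ge0,\quad h\ne1.
$$
So a vector of $V$ is determined by its coordinates in $R$, and
$|V|\le2^u$. Now fix one $i\notin R$.

If $h=2$, the sums indexed by $R\cup\{i\}$ are uniformly distributed on a
group of order at least $|G|^u|2G|$. Then $\Gamma$ contributes at most
$\mu^u|T|/|2G|$.

If $h\ne2$, at least two of the $c_j$ are nonzero modulo $h$, since
otherwise row $i$ would be zero or equal to another row. The set
$\{0,1\}$ has no nonzero period in $\Z/h\Z$. So, whatever the other
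coordinates in $R$ may be, at least one of the four choices of these two
coordinates does not occur in $V$. Then $|V|\le\frac34\,2^u$, and
$\Gamma$ contributes at most $(3/4)^k\mu^u$.

Finally, all but at most $2^{r^3+(r-1)k}$ of the $2^{rk}$ matrices have
$\Gamma=\Z^r$. These have distinct nonzero rows, and each contributes
$(|T|/|G|)^r$. This proves~\eqref{eq:mom}.

If $\mu\le s$, apply the Bonferroni inequalities up to $r=8s$, and note
that $\mu^{8s}/(8s)!\le2^{-s}$. If $\mu>s$, use the Charlier polynomial
$C(y)=\sum_{i\le s}\binom si(-\mu)^{-i}(y)_i$. It satisfies $C(0)=1$, and
$\mathbb E\,C(Y)^2=s!/\mu^s$ for a Poisson variable $Y$ of mean $\mu$.
The coefficients of $C^2$ in the basis $(y)_r$ are at most $2^{O(s^2)}$
in size, and $\mathbb E(Y)_r=\mu^r$. So
$$
\mathbb P(X=0)\le\mathbb E\,C(X)^2\le s!/\mu^s
+\delta\,2^{O(s^3)}(1+\mu)^{2s}.
$$
Since $e^{-\mu}\le s!/\mu^s\le2^{-s}(s/\mu)^s$, the lemma follows.
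\end{proof}

From now on $G=(\Z/m\Z)^*$, and we write
$$
D=\sqrt L,\qquad J=\sqrt L\,(\log L)^2,\qquad z=\kappa/L,\qquad
\Xi=xe^\Lambda/\log x.
$$
Then $1/L\le z\le1$ and $z^{-K}e^{zL}=e^\Lambda$. We call a subgroup
\emph{large} if it has index less than $2P$ and does not contain $a$.

\begin{lemma}\label{lem:subgroups}
$(i)$ If $H$ is large, then $G/H$ is cyclic and $aH$ lies in each of its
nontrivial subgroups. The intersection of two distinct large subgroups
has index at least $2P$.

$(ii)$ At most $w^{\omega(m)+2}$ subgroups have index at most $w$. For
$w=L^\beta$ with $0<\beta\le1/2$, this is at most
$\exp(1.6\beta\kappa+O(D\log L))$.
\end{lemma}

\begin{proof}
A subgroup properly containing a large subgroup $H$ has index less than
$P$, so it contains $a$. In particular, a character which is trivial on
$H$ but not at $a$ has kernel $H$. This gives $(i)$.

The group $G$ has a system of $r\le\omega(m)+1$ generators. The number of
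subgroups of index $d$ in $\Z^r$ is
$\sum_{d_1\cdots d_r=d}d_2d_3^2\cdots d_r^{r-1}$, which is at most $d^r$
by induction on $r$. This gives the first bound in $(ii)$. If
$\log m\le D$, then $\omega(m)\ll D$. Otherwise we use
$\omega(m)\le(1+o(1))\log m/\log\log m$. It shows that $\omega(m)\log L$
is at most $(2\log2+o(1))K$ if $K\le L$, and at most $(3/2+o(1))L$ if
$K>L$.
\end{proof}

\subsection{Analytic results}

We use two standard facts about a reduced class $g$ modulo $m$
(see~\cite{MV}). The Brun--Titchmarsh inequality gives
$\pi(w;m,g)\ll w/(\varphi(m)\log w)$ for $w\ge m^2$. The Siegel--Walfisz
theorem gives
$\pi(w;m,g)=\operatorname{li}(w)/\varphi(m)+O(we^{-c\sqrt{\log w}})$ for
$m\le(\log w)^{O(1)}$. By the first, for $B\subseteq G$ and $w\ge3$,
\begin{equation}\label{eq:BT}
\sum_{p\le w,\ p\in B}\frac1p\ll\log L+\frac{|B|}{\varphi(m)}\log\log w.
\end{equation}
If $f\ge0$ and $f(kl)\le f(k)$ for all $k$ and $l$, then
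\begin{equation}\label{eq:mean}
\sum_{n\le w}f(n)\ll\frac w{\log w}\sum_{n\le w}\frac{f(n)}n
\qquad(w\ge2).
\end{equation}
This follows from $\log w\le w/n+\sum_{p^j\mid n}\log p$ and Chebyshev's
bound.

For a subgroup $H$, let $\cA_H$ be the set of positive integers with no
divisor in the coset $aH$. Let $\cC_H$ be the set of $n$ such that at
most $D$ terms of $A(n)$ lie outside $H$.

\begin{lemma}\label{lem:primes}
Suppose that $\Delta\to\infty$ and $\log m\ll\Delta\le L$. Let $H$ be a
subgroup of index $d$, and let $C$ be a coset of $H$. Then
\begin{gather}
\sum_{p\le w,\ p\in C}\frac1p=\frac{\log\log w+o(\Delta)}d+O(\log L)
\qquad(w\ge x),\label{eq:coset}\\
d\,c(H)=\exp\big(o(\Delta/d)+O(\log L)\big).\label{eq:cH}
\end{gather}
Moreover, for $0<u\le1$,
\begin{equation}\label{eq:CH}
\sum_{n\le x,\ n\in\cC_H}u^{\omega_m(n)}\le\frac x{\log x}
\exp\Big((1+o(1))\frac{uL}d+O(D\log L)\Big).
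\end{equation}
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. Use~\eqref{eq:BT} for $p\le\exp(e^{\eta\Delta})$
and the Siegel--Walfisz theorem for larger $p$. Since $\eta$ is
arbitrary, we get~\eqref{eq:coset}, and hence~\eqref{eq:cH}.

Let $f$ be multiplicative, with $f(p^j)$ equal to $1$ if $p\mid m$, to
$u$ if $p\in H$, and to $u/L$ otherwise. Then
$u^{\omega_m(n)}\le L^Df(n)$ on $\cC_H$. So~\eqref{eq:CH} follows
from~\eqref{eq:mean} and from~\eqref{eq:coset} with $\Delta=L$.
\end{proof}

The proof of the next lemma is a uniform version of the method of
Wirsing~\cite{W}.

\begin{lemma}\label{lem:AH}
Suppose that $P\le L/Q$ and $\log m\ll L/P$. Let $H$ be a large subgroup
of index $d$, and let $Z$ be the polynomial of Lemma~\ref{lem:long} for
$G/H$. Then
$$
\cA_H(x)\sim c(H)Z(L/d)\,\frac x{(\log x)^{1-1/d}}.
$$
Consequently $\sum_{H\text{ large}}\cA_H(x)\sim M$.
\end{lemma}

\begin{proof}
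Put $t=L/d$, and note that $t/d\gg(\log L)^{14}$. Let
$y=\exp(\sqrt{\log x})$, and let $\sigma=1+s/\log x$ with $s>0$ fixed.
Put $f(p)=1$ if $p\mid m$ or $p\in H$, and $f(p)=0$ otherwise. Then
\begin{equation}\label{eq:dirichlet}
\sum_{n\in\cA_H}n^{-\sigma}=\prod_p(1-f(p)p^{-\sigma})^{-1}
\sum_V\prod_{C\ne H}h_C(k_C).
\end{equation}
Here $V$ runs over the admissible multisets of nontrivial cosets, $k_C$
is the multiplicity of $C$ in $V$, and $h_C(k)$ is the sum of
$n^{-\sigma}$ over the products $n$ of $k$ primes from $C$.

Let $\Phi(\sigma)=\prod_p(1-f(p)p^{-\sigma})^{-1}(1-p^{-\sigma})^{1/d}$,
so that $\Phi(1)=\Gamma(1/d)c(H)$. By the Siegel--Walfisz theorem, the
primes $p>y$ contribute a factor $1+o(1)$ to both $\Phi(\sigma)$ and
$\Phi(1)$. The other primes contribute $O((\sigma-1)\log y)=o(1)$ to
$\log(\Phi(\sigma)/\Phi(1))$. Hence the Euler product
in~\eqref{eq:dirichlet} is asymptotic to
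$\Gamma(1/d)c(H)(\sigma-1)^{-1/d}$.

Let $t_C=\sum_{p\in C}p^{-\sigma}$. This differs by $O(1)$ from
$\sum_{p\le x,\,p\in C}1/p$, so~\eqref{eq:coset} with $\Delta=t$ gives
$t_C=t(1+o(1/d))$. We have $\sum_kh_C(k)w^k=e^{t_Cw}g_C(w)$, where $g_C$
has nonnegative coefficients and $g_C(w)=e^{O(w^2)}$ for $0\le w\le1$.
Therefore
$$
t_C^k/k!\le h_C(k)\le g_C(k/t_C)\,t_C^k/k!\qquad(k\le d).
$$
As $|V|\le d-2$, it follows uniformly in $V$ that
\begin{equation}\label{eq:V}
\prod_Ch_C(k_C)\sim t^{|V|}\Big/\prod_Ck_C!.
\end{equation}
So~\eqref{eq:dirichlet} is asymptotic to $Rs^{-1/d}$, where
$R=\Gamma(1/d)c(H)Z(t)(\log x)^{1/d}$.

We may assume that $1/d\to\rho\in[0,1/2]$. Consider the measure with mass
$1/(Rn)$ at $\log n/\log x$ for each $n\in\cA_H$. Its Laplace transform
tends to $s^{-\rho}$ for every $s>0$. By the continuity theorem for
Laplace transforms~\cite[XIII.1, Theorem~2a]{F}, the mass of $[0,1]$
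tends to $1/\Gamma(1+\rho)$. That is,
$$
S:=\sum_{n\le x,\ n\in\cA_H}\frac1n\sim\frac R{\Gamma(1+1/d)}
=d\,c(H)Z(t)(\log x)^{1/d}.
$$

By~\eqref{eq:mean} we have $\cA_H(w)\ll Sw/\log w$ for $2\le w\le x$.
Partial summation now gives
$$
\cA_H(x)\log x=\sum_{k\in\cA_H}\ \sum_{p^j\le x/k,\ kp^j\in\cA_H}\log p
+O\Big(\frac{xS}{\log x}\Big),
$$
and shows that the terms with $k>x/y$ contribute
$O(xS\log y/\log x)=o(xS/d)$. For $k\le x/y$ the inner sum is asymptotic
to $(1+\nu(k))x/(dk)$ by the Siegel--Walfisz theorem. Here $\nu(k)$ is
the number of nontrivial cosets whose addition to the multiset $V$ of $k$
leaves it admissible. Taking $s=1$ and using~\eqref{eq:V}, we find that
$$
\sum_{k\le x,\ k\in\cA_H}\frac{\nu(k)}k\ll
\frac R{Z(t)}\sum_jN_{j+1}\frac{t^j}{j!}
=R\,\frac{Z'(t)}{Z(t)}\le\frac{Rd}t=o(S).
$$
Thus $\cA_H(x)\log x\sim xS/d$, which is the first assertion. The second
follows from Lemmas~\ref{lem:long} and~\ref{lem:subgroups}$(i)$.
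\end{proof}

We turn to the integers with few divisors. Put
$\mu_n=\tau_m(n)/\varphi(m)$, and let $\cF$ be the set of
$n\in\cN(m,a)$ with $\mu_n\le2^J$.

\begin{lemma}\label{lem:few}
We have
$$
L^{-3}\,\Xi\ll\Pi\le\Xi\exp\big(O((\log L)^2)\big)
\qquad\text{and}\qquad\cF(x)\ll L^{J+1}\,\Xi.
$$
If $\log m\ge\sqrt L\,(\log L)^5$, then $\cF(x)\sim\Pi$.
\end{lemma}

\begin{proof}
By the Sathe--Selberg theorem~\cite[Theorem~7.19]{MV}, the number of
$n\le x$ with $\Omega(n)=k$ is $\asymp xL^{k-1}/((k-1)!\log x)$,
uniformly for $1\le k\le L$. For $k=\lfloor\kappa\rfloor$ this is
$\gg L^{-2}\Xi$. Remove from each such $n$ all powers of one fixed prime
factor of $a$. We obtain $\gg L^{-3}\Xi$ distinct integers $n$ with
$a\nmid n$ and $\mu_n\le1$, which gives the lower bound.

By~\eqref{eq:mean}, $\sum_{n\le x}z^{\omega_m(n)-K}\ll L\Xi$. Since
$\mu_n\ge2^{\omega_m(n)-K}$, there are $O(L^{J+1}\Xi)$ integers $n\le x$
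with $\mu_n\le2^J$. Let $s=\lceil(\log L)^2\rceil$, and write
$z=2^{-\beta}$, so that $0\le\beta\le2\log L$. Then
\begin{equation}\label{eq:minsum}
\sum_{n\le x}\min\{1,(s/\mu_n)^s\}\le s^\beta\sum_{n\le x}
z^{\omega_m(n)-K}\le\Xi\,e^{o(s)}.
\end{equation}
The left side is at least $\Pi$, so the upper bounds are proved.

Now let $\log m\ge\sqrt L(\log L)^5$. Then $L^J$, $2^{Js}$ and $2^{s^3}$
are all $m^{o(1)}$. Put $y=\exp(m^{1/100})$ and $Y=\exp(m^{1/50})$. Write
$n=n_0n_1$, where $n_0$ is composed of primes $p\le y$ and $n_1$ of
primes $p>y$. By Rankin's method, $O(xe^{-\log Y/\log y}\log y)$ integers
$n\le x$ have $n_0>Y$. Also, $O(x/y)$ have $n_1$ not squarefree. Both
numbers are $O(x/(\log x)^2)=o(\Pi)$, and so is the contribution to $\Pi$
of the $n$ with $\mu_n>2^J$. We discard all these integers.

Call $n_0\le Y$ \emph{bad} if it has more than $m^{1/10}$ divisors, or
two distinct divisors in the same reduced class, or a divisor $d>a$ with
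$d\equiv a\pmod m$. In the second case $n_0$ is divisible by a product
$d_1d_2$ with $d_1<d_2$ and $d_1\equiv d_2\pmod m$. Hence
$$
\sum_{n_0\text{ bad}}\frac1{n_0}\ll\frac{(\log Y)^2}{m^{1/10}}
+\frac{(\log Y)^3}m\ll m^{-3/50}.
$$
For each $n_0\le Y$, \eqref{eq:mean} shows that there are
$O(L^J\Xi/n_0)$ integers $n_1\le x/n_0$ with $\omega(n_1)\le K+J$. So the
bad $n_0$ contribute $o(\Pi)$ to both $\cF(x)$ and $\Pi$.

Since $a<y$, we have $a\mid n$ if and only if $a\mid n_0$. Such $n$ are
counted by neither quantity. Fix one of the remaining $n_0$, and let $T$
consist of the classes $ad^{-1}$ with $d\mid n_0$ and $\gcd(d,m)=1$. Then
$|T|=\tau_m(n_0)\le m^{1/10}$. Moreover $n\in\cN(m,a)$ exactly when no
divisor of $n_1$ greater than $1$ lies in $T$. For
$n_1=p_1\cdots p_k$ this is the event $X=0$ of Lemma~\ref{lem:poisson} at
the point $(p_1,\ldots,p_k)$, and $\mu=\mu_n$.

Sum the indicator of this event over all tuples of primes $p_i>y$ with
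product at most $x/n_0$. By the Siegel--Walfisz theorem we may average
over the class of one $p_i$ at a time. This replaces the indicator by
$\mathbb P(X=0)$, with an error
$$
O\big(kmL^{k-1}(x/n_0)e^{-c\sqrt{\log y}}\big).
$$
After division by $k!$ and summation over $k$ and $n_0$, these errors
total $O(x/(\log x)^2)$. The tuples with a repeated prime contribute
$O(x/y)$.

If $k>K/2$, then $\delta\le m^{-1/5}$, because
$|2G|\ge\varphi(m)2^{-\omega(m)-1}=m^{1-o(1)}$. As $\mu_n\le2^J$,
Lemma~\ref{lem:poisson} gives
$$
\mathbb P(X=0)-e^{-\mu_n}\ll2^{-s}\min\{1,(s/\mu_n)^s\}+m^{-1/6}.
$$
This also holds if $k\le K/2$, for then
$\mathbb P(X>0)\le\mu_n\le m^{-1/3}$. Summing over $n$ and
using~\eqref{eq:minsum}, we obtain
$$
|\cF(x)-\Pi|\le2^{-s}e^{o(s)}\Xi+O(m^{-1/6}L^{J+1}\Xi)+o(\Pi)=o(\Pi).
\qedhere
$$
\end{proof}

For a multiset $A$ in $G$, let $W(A)$ be the sum of $1/k$ over the
integers $k$ coprime to $m$ which have $A(k)=A$ and no prime factor
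exceeding $x^2$. If $A$ is split into two parts $A'$ and $A''$, then
$W(A)\le W(A')W(A'')$. By~\eqref{eq:BT}, for $B\subseteq G$ and
$0<u\le3/2$ we have
\begin{equation}\label{eq:WB}
\sum_{A\text{ in }B}W(A)u^{|A|}
=\prod_{p\le x^2,\ p\in B}\Big(1-\frac up\Big)^{-1}
\le\exp\Big(O\Big(\frac{uL|B|}{\varphi(m)}+u\log L\Big)\Big).
\end{equation}
For $B=G$ the product is $O(e^{uL})$. Taking $u=z$, we get
\begin{equation}\label{eq:Wshort}
\sum_{|A|\le w}W(A)\ll z^{-w}e^{zL}.
\end{equation}

\begin{lemma}\label{lem:upper}
For every family $\cE$ of multisets in $G$,
$$
|\{n\le x:A(n)\in\cE\}|\ll\frac{xL^2}{\log x}\sum_{A\in\cE}W(A)
+\frac x{(\log x)^2}.
$$
\end{lemma}

\begin{proof}
Rankin's method with exponent $1-3L/\log x$ shows that $O(x/(\log x)^2)$
integers $n\le x$ have no prime factor exceeding $x^{1/L}$. Write each
other $n$ as $kp$ with $p>x^{1/L}$. Given $k$ and the class $g$ of $p$,
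the number of choices for $p$ is
$$
\ll\frac{xL}{k\varphi(m)\log x}\ll\frac{xL}{\log x}
\sum_{x<p'\le x^2,\ p'\equiv g}\frac1{kp'}.
$$
The integers $kp'$ are distinct, and $A(kp')=A(n)$. Their prime factors
dividing $m$ account for a factor $m/\varphi(m)\ll L$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\cN(x;m,a)\ge(x/\log x)\exp(\Lambda/2-O(\log L))$.

Suppose further that $\log L\le\Delta\le L/10$ and $\log m\ll\Delta$. Let
$\chi$ have order $d$, with $\chi(a)=e^{2\pi ib/d}$ and $0<b<d$, and put
$t'=(L-3\Delta)/d$. Then
$$
\cN(x;m,a)\gg\frac x{d\log x}\,e^{t'}\ell_{b-1}(t')\,\ell_{d-b-1}(t').
$$
\end{lemma}

\begin{proof}
Let $\varrho_k$ be the proportion of $k$-tuples in $G$ which are
admissible. Consider the integers $vp\le x$, where $p>\sqrt x$ and $v$ is
a product of $k\le5L$ primes from $(\exp(e^\Delta),x^{1/(20L)}]$. In each
reduced class, the primes of this interval have reciprocal sum at least
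$(L-3\Delta)/\varphi(m)$. Given $v$, each reduced class contains
$\gg x/(v\varphi(m)\log x)$ possible primes $p$. Thus
\begin{equation}\label{eq:low}
\cN(x;m,a)\gg\frac x{\log x}\sum_{k\le5L}
\frac{(L-3\Delta)^k}{k!}\,\varrho_{k+1}.
\end{equation}

For the first assertion take $\Delta=L/10$ and
$k=\max\{0,\lfloor\kappa\rfloor-2\}$. Then
$\varrho_{k+1}\ge1-(2^{k+1}-1)/\varphi(m)\ge1/2$, and
$(0.7L)^k/k!\ge0.7^\kappa e^\Lambda L^{-O(1)}\ge e^{\Lambda/2}L^{-O(1)}$.

For the second, keep only the tuples whose last term lies in $\ker\chi$
and whose terms outside $\ker\chi$ are $\chi$-confined in $G/\ker\chi$.
The sum in~\eqref{eq:low}, extended to all $k$, is then
$d^{-1}e^{t'}\ell_{b-1}(t')\ell_{d-b-1}(t')$. The terms with $k>5L$
contribute only $o(1/d)$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{thm:main}}

In part $(ii)$ we read $M$ as $0$. Let $E=\max\{L/P,\Lambda\}$, so that
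$E\gg Q$ in both parts. In part $(i)$ we have
$1\le\ell_{b-1}(L/d)\ell_{d-b-1}(L/d)\le L^d=e^{o(L/P)}$ for $d<2P$.
By~\eqref{eq:cH}, each term of $M$ is therefore at most
\begin{equation}\label{eq:Mterm}
\frac x{\log x}\exp\big((1+o(1))L/P\big),
\end{equation}
with equality when $d=P$. With Lemma~\ref{lem:few}, this shows in both
parts that $M+\Pi\ge(x/\log x)e^{(1+o(1))E}$. So any quantity
$O(xe^{0.95E}/\log x)$ is negligible.

Let $\cO$ be the set of $n$ for which $A(n)$ is $D$-obstructed. Then
$\cN(m,a)$ is the disjoint union of $\cO$, $\cF\setminus\cO$ and a
remaining set $\cR$. We treat $\cR$ first.

If $n\in\cR$, then $2^{|A(n)|}\ge\tau_m(n)>2^{K+J}$. By
Lemma~\ref{lem:cont}, $A(n)$ consists of a multiset $F$ with
$|F|\le K+50D$ and at least $J-50D$ further terms from $B(F)$. Apply
\eqref{eq:Wshort} to $F$, and \eqref{eq:WB} with $u=3/2$ to the further
terms. The total weight of these multisets is at most
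$$
z^{-K-50D}e^{zL}(2/3)^{J-50D}e^{O(D)}\le e^{\Lambda-J/3}.
$$
By Lemmas~\ref{lem:upper} and~\ref{lem:few}, $\cR(x)=o(\Pi)$.

Next we show that $\cO(x)=M+o(M+\Pi)$. By Lemma~\ref{lem:coset}, each
member of $\cO$ lies in $\cA_H\cap\cC_H$ for some subgroup $H\not\ni a$
with index in $[P,D]$. Suppose that $L/P\le\Lambda/10$. Then
Lemma~\ref{lem:subgroups}$(ii)$, \eqref{eq:CH} and~\eqref{eq:Mterm} bound
both $\cO(x)$ and $M$ by
$$
\frac x{\log x}\exp\big(0.8\kappa+0.1\Lambda+o(E)\big),
$$
which is negligible.

Suppose instead that $L/P>\Lambda/10$. Then we are in part $(i)$, so
$4P\le D$, and we have $\log m\ll L/P$. For large $H$ we have
$\cA_H\subseteq\cO$. For distinct large $H$ and $H'$,
Lemma~\ref{lem:long} gives $\cA_H\cap\cA_{H'}\subseteq\cC_{H\cap H'}$.
Hence
$$
\Big|\cO(x)-\sum_{H\text{ large}}\cA_H(x)\Big|\le
\sum_{2P\le[G:H]\le D}\cC_H(x)+\sum_{H\ne H'\text{ large}}
\cC_{H\cap H'}(x).
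$$
By Lemma~\ref{lem:AH} it is enough to show that the right side is
negligible. By~\eqref{eq:CH}, each of its terms is at most
$(x/\log x)e^{(1/2+o(1))E}$.

If $\kappa\le L^{0.95}$, then $\kappa=o(\Lambda)$, and there are only
$e^{o(E)}$ terms. If $\kappa>L^{0.95}$, then $2P\le L^{0.1}$. There are at
most $e^{0.32\kappa+o(E)}$ subgroups, or pairs of subgroups, of index at
most $L^{0.1}$. The other terms number at most $e^{0.8\kappa+o(E)}$, and
each is at most $(x/\log x)e^{O(L^{0.9})}$. Since $\kappa\le E$, the right
side is negligible in either case.

Finally we show that $(\cF\setminus\cO)(x)=\Pi+o(M+\Pi)$. If
$\log m<\sqrt L(\log L)^5$, then $\Lambda=o(E)$, and both $\cF(x)$ and
$\Pi$ are negligible by Lemma~\ref{lem:few}. Otherwise $\cF(x)\sim\Pi$
and $J\log L=o(\kappa)$. We use~\eqref{eq:CH} with $u=z$, and separate
the indices at $L^{0.1}$ as before. This gives
\begin{align*}
(\cF\cap\cO)(x)&\le z^{-K-J}\sum_{2\le[G:H]\le D}\
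\sum_{n\le x,\ n\in\cC_H}z^{\omega_m(n)}\\
&\le\Xi\,e^{-\kappa+o(\kappa)}
\big(e^{0.16\kappa+\kappa/2}+e^{0.8\kappa}\big)=o(\Pi).
\end{align*}
Adding the estimates for the three sets completes the proof.

\subsection{Proof of Theorem~\ref{thm:range}}

We begin with two observations. First,
\begin{equation}\label{eq:lag}
\frac{\ell_n(t)}{t^n/n!}=\sum_{j=0}^n\binom nj\frac{n!}{(n-j)!\,t^j},
\end{equation}
and this lies between $1+n^2/t$ and $e^{n^2/t}$. Second, the function
$h(\lambda)=\lambda\log(e/\lambda)$ increases on $(0,1]$, and
$\Lambda=Lh(\kappa/L)$. We have $\lambda_P\le\lambda_2<1/e$ and
$$
\frac{h(u\lambda_P)}{h(\lambda_P)}
=u\Big(1-\frac{\log u}{\log(e/\lambda_P)}\Big).
$$
So there is an $\eta=\eta(\eps)>0$ such that $\Lambda\le(1-\eta)L/P$ if
$K\le(1-\eps)\lambda_PL$, and $\Lambda\ge(1+\eta)L/P$ if
$K\ge(1+\eps/2)\lambda_PL$.

In part $(i)$ it follows that $\Pi=o(M)$ and $\log m\ll L/P$. Hence
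$\cN(x;m,a)\sim M$ by Theorem~\ref{thm:main}. Since $P^3=o(L)$,
\eqref{eq:lag} lets us replace each polynomial in $M$ by its leading
term. The characters of order $P$ then give $M_0$. By~\eqref{eq:cH} with
$\Delta=L/P$, a character of order $d\in(P,2P)$ gives at most
$$
M_0\,2^dL^{d-P}\exp\Big(-\frac{(d-P)L}{2P^2}+o\Big(\frac L{P^2}\Big)\Big)
\le M_0\exp\Big(-\frac L{3P^2}\Big).
$$
By Lemma~\ref{lem:subgroups} there are at most $(2P)^{\omega(m)+3}$ such
characters. This number is $\exp(o(L/P^2))$, because $m$ is prime or $P$
is bounded. Part $(i)$ follows.

For part $(ii)$, put $k=P-2$ and note that $w_P\le4^k$. By~\eqref{eq:cH}
and Lemma~\ref{lem:subgroups},
\begin{equation}\label{eq:M0}
M_0\le\frac x{\log x}\exp\Big((1+o(1))\frac LP+O(\log L)\Big)
\Big(\frac{4eL}{k^2}\Big)^k.
\end{equation}
The last factor, read as $1$ if $k=0$, is at most $e^{O(\sqrt L)}$.

Suppose that $P\le L^{0.49}$, so that Theorem~\ref{thm:main}$(i)$
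applies. If $P\ge\eps L^{1/3}$, then~\eqref{eq:lag} gives
$M\ge M_0\big(1+(P/2-1)^2P/L\big)$, which suffices. If
$m\ge(\log x)^{(1+\eps)\theta_P}$, then $\Lambda\ge(1+\eta)L/P$, and so
$\Pi/M_0\to\infty$.

Now let $P>L^{0.49}$, so that $m$ is prime. We show that
$\cN(x;m,a)/M_0\to\infty$. If $\log m\ge L^{0.52}$ or $P>L^{0.6}$, this
follows from~\eqref{eq:M0} and the first assertion of
Lemma~\ref{lem:lower}. Otherwise take $\Delta=L^{0.52}$, and apply the
second assertion to a character of order $P$, with $\chi(a)\ne1$, which
maximizes $\binom{P-2}{b-1}$. With $t=L/P$ we have
$$
c(H)\le e^{O(L^{0.03})},\qquad t-t'\ll L^{0.03},\qquad
(t/t')^P\le e^{O(L^{0.12})}.
$$
Let $n=\max\{b-1,P-b-1\}\ge P/2-1$ and $j=\lfloor L^{0.4}\rfloor$.
By~\eqref{eq:lag},
$$
\frac{\cN(x;m,a)}{M_0}\ge e^{-O(L^{0.12})}\frac{\ell_n(t')}{(t')^n/n!}
\ge e^{-O(L^{0.12})}\Big(\frac{(n-j)^2}{jt}\Big)^j.
$$
This tends to infinity, since $(n-j)^2/(jt)\gg L^{0.07}$.

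\subsection{Proof of Theorem~\ref{thm:all}}

For the upper bound we apply Lemma~\ref{lem:cont} at several scales. Let
$D_i=2^iK$, and let $r\ge0$ be least with $D_r\ge\sqrt L$. Let $A$ be
admissible. By Lemmas~\ref{lem:coset} and~\ref{lem:cont}, for each $i$
there are a multiset $F_i\subseteq A$ with $|F_i|\le51D_i$ and a set
$B_i$ containing all terms of $A\setminus F_i$, of one of two types.
Either $B_i$ is determined by $i$ and $F_i$ and has density at most
$1/D_i$ in $G$, or $B_i$ is the kernel of a character with
$\chi(a)\ne1$. Let $j$ be the first index at most $r$ for which the
second type occurs, or $j=r$ if there is none.

Regard the $F_i$ as sets of positions in $A$, and put
$A_i=F_i\setminus(F_0\cup\cdots\cup F_{i-1})$. Then $A$ splits into
$A_0,\ldots,A_j$ and a multiset in $B_j$. For $1\le i\le j$ the terms of
$A_i$ lie in $B_{i-1}$. Given $A_0,\ldots,A_i$, there are at most
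$2^{102D_i}+2^K$ possibilities for $B_i$. We sum the weights of the parts
one after another.

By~\eqref{eq:Wshort}, the choice of $A_0$ and $B_0$ contributes a factor
$e^{O(\Lambda)}$. For $1\le i\le j$, use~\eqref{eq:WB} with
$u=D_{i-1}^2/L$. The choice of $A_i$ and $B_i$ contributes at most
$$
u^{-51D_i}e^{O(D_i)}\le\exp\big(O(D_i\log(eL/D_{i-1}^2))\big).
$$
Since the $D_i$ grow geometrically, the product of these factors is
$e^{O(\sqrt L)}$. By~\eqref{eq:WB} with $u=1$, the last part contributes
$e^{O(L/P+\sqrt L)}$. There are $O(\log L)$ values of $j$, so
Lemma~\ref{lem:upper} gives the upper bound.

For the lower bound, apply Lemma~\ref{lem:lower} with $\Delta=L/10$ and a
character of order $P$, so that $t'=0.7L/P$. If $P<\sqrt L$, then
$t'\gg L/P+\sqrt L$. If $P\ge\sqrt L$, let
$n=\max\{b-1,P-b-1\}\ge P/3$ and $k=\lfloor\sqrt L/4\rfloor$. Then
$\ell_n(t')\ge(nt'/k^2)^k\ge3^k$. Since $\log P\ll\Lambda$, in either case
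$$
\log\frac{\cN(x;m,a)}{x/\log x}\ge c\Big(\frac LP+\sqrt L\Big)-O(\Lambda)
$$
with an absolute constant $c>0$. By the same lemma the left side is also
at least $\Lambda/2-O(\log L)$. A suitable convex combination of these
two bounds completes the proof.

\section{Concluding remarks}

We mention three matters which remain open.

\smallskip
\noindent(1)\quad The remaining range: When $P>L/Q$ and $\log m<Q$ we have
not proved an asymptotic formula, only Theorem~\ref{thm:all}. The term
$\sqrt L$ there comes from integers whose prime factors all have
$\chi(p)$ close to $1$ for one character $\chi$. Lemma~\ref{lem:long}
describes only tuples of nearly maximal length, and a formula in this
range would require information about much shorter ones.

\smallskip
\noindent(2)\quad The class of $1$: Theorem~\ref{thm:main}$(ii)$ gives
$\cN(x;m,1)\sim\Pi$ as soon as $\log m\ge Q$. For fixed $m$, the power of
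$\log\log x$ is governed by the greatest length of a zero-sum free
sequence in $G$, which is not known for general groups.

\smallskip
\noindent(3)\quad Error terms: The Siegel--Walfisz theorem makes our
estimates ineffective, and we have not tried to find their rate of
convergence.

\begin{thebibliography}{99}

\bibitem{BFL} W.~D.~Banks, J.~B.~Friedlander and F.~Luca, `Integers
without divisors from a fixed arithmetic progression', \emph{Forum Math.}
\textbf{20} (2008), 1005--1037; arXiv:math/0604036.

\bibitem{B} R.~de la Bret\`eche, `R\'epartition des diviseurs dans les
progressions arithm\'etiques', \emph{Bull.\ London Math.\ Soc.}
\textbf{32} (2000), 257--262.

\bibitem{DGMS} M.~DeVos, L.~Goddyn, B.~Mohar and R.~\v S\'amal, `A
quadratic lower bound for subset sums', \emph{Acta Arith.} \textbf{129}
(2007), 187--195; arXiv:math/0612045.

\bibitem{E} P.~Erd\H os, `On the distribution of divisors of integers in
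residue classes (mod $d$)', \emph{Bull.\ Soc.\ Math.\ Gr\`ece} \textbf{6}
(1965), 27--36.

\bibitem{EH1} P.~Erd\H os and R.~R.~Hall, `Proof of a conjecture about the
distribution of divisors of integers in residue classes', \emph{Math.\
Proc.\ Camb.\ Phil.\ Soc.} \textbf{79} (1976), 281--287.

\bibitem{EH2} P.~Erd\H os and R.~R.~Hall, `Some new results in
probabilistic group theory', \emph{Comment.\ Math.\ Helv.} \textbf{53}
(1978), 448--457.

\bibitem{EHe} P.~Erd\H os and H.~Heilbronn, `On the addition of residue
classes mod $p$', \emph{Acta Arith.} \textbf{9} (1964), 149--159.

\bibitem{ER} P.~Erd\H os and A.~R\'enyi, `Probabilistic methods in group
theory', \emph{J.\ Analyse Math.} \textbf{14} (1965), 127--138.

\bibitem{F} W.~Feller, \emph{An introduction to probability theory and its
applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{KW} D.~J.~Kleitman and K.~J.~Winston, `On the number of graphs
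without 4-cycles', \emph{Discrete Math.} \textbf{41} (1982), 167--172.

\bibitem{MT} J.~Ma and Q.~Tang, `An Erd\H os problem on random subset sums
in finite abelian groups', arXiv:2602.05768 (2026).

\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan, \emph{Multiplicative
number theory I. Classical theory}, Cambridge University Press, 2007.

\bibitem{NR} W.~Narkiewicz and M.~Radziejewski, `Integers without divisors
in a given progression', \emph{Monatsh.\ Math.} \textbf{164} (2011),
75--85.

\bibitem{SC} S.~Savchev and F.~Chen, `Long zero-free sequences in finite
cyclic groups', \emph{Discrete Math.} \textbf{307} (2007), 2671--2679.

\bibitem{W} E.~Wirsing, `Das asymptotische Verhalten von Summen \"uber
multiplikative Funktionen', \emph{Math.\ Ann.} \textbf{143} (1961),
75--102.

\end{thebibliography}
\end{document}
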